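# Independent values and the moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary random distribution with independent values at every point has a characteristic functional of the Gelfand–Vilenkin form whenever its one-dimensional laws are determined by their moments. In general it does not: the functional can change sign, and the law need not be determined by its restrictions to small sets. The same condition on the tails separates the case where sequences of such distributions carry only classical noises from the case where they carry all noises, black ones included.

*AMS subject classifications.* Primary 60G20; secondary 60G60, 60E10, 44A60.

*Key words.* Generalized random field, independent values, local functional, black noise.

## Introduction

Generalized random processes with independent values at every point were introduced by Gelfand [6] in 1955. The standard examples are white noise, the derivatives of Lévy processes, and combinations of their higher derivatives. Each has a characteristic functional of the form
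$$L(\varphi)=\exp\int f\bigl(\varphi(x),\nabla\varphi(x),\dots,\nabla^k\varphi(x)\bigr)\,dx .$$

The definition itself says only that $L(\varphi+\psi)=L(\varphi)L(\psi)$ when $\varphi\psi=0$. Gelfand and Vilenkin ([7], Chapter III, Section 4) write $L=e^M$, work with the integrals above, and leave the general form of $M$ open. In 1971 Rao [11] obtained an integral representation of $M$, but his definition of locality includes a stronger additivity condition. Two questions thus remain: whether $L$ has a logarithm at all, and whether positive definiteness forces the stronger condition.

We show that both answers are governed by the moment problem. If the one-dimensional laws are determined by their moments, the formula holds, with a smooth $f$ and an explicit $k$. As soon as the tails are allowed to leave the quasi-analytic range, both answers are negative, in every dimension.

There is a second notion of a process with independent values, the noise of Tsirelson and Vershik [15]. It is formulated through $\sigma$-fields, and it includes black noises, such as the scaling limit of critical percolation [12]. These have no nontrivial additive observables, so they appear to lie outside Gelfand's linear theory. We prove that under moment determinacy they do. Without it, every noise is a local factor of a sequence of random distributions with jointly independent values.

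## 1. Main results

### 1.1. Definitions

Fix $d\ge1$, and let $\mathcal D$ be the space of real smooth compactly supported functions on $\mathbb R^d$. A *field* is a linear map $X$ from $\mathcal D$ to random variables that is continuous in probability. By the Minlos theorem it may be treated as a random element of $\mathcal D'$. Its characteristic functional is $L(\varphi)=\mathbb E e^{iX(\varphi)}$. We write $\tau_x\varphi=\varphi(\cdot-x)$.

**Definition 1.1.** A field has *independent values* if $X(\varphi)$ and $X(\psi)$ are independent whenever $\varphi\psi=0$. Equivalently,
$$L(\varphi+\psi)=L(\varphi)L(\psi)\qquad\text{whenever }\varphi\psi=0. \tag{1.1}$$
It is a *Gelfand field* if, in addition, $L(\tau_x\varphi)=L(\varphi)$ for all $x$ and $\varphi$.

For open $U$, the *law of $X$ on $U$* is the joint law of the variables $X(\varphi)$ with $\operatorname{supp}\varphi\subset U$. They generate a $\sigma$-field $\mathcal F_U$. All $\sigma$-fields are understood modulo null sets.

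Let $j^k\varphi(x)=(\varphi(x),\nabla\varphi(x),\dots,\nabla^k\varphi(x))$. This jet belongs to $J_k=\bigoplus_{l\le k}\operatorname{Sym}^l\mathbb R^d$, which carries its natural $O(d)$-invariant Euclidean norm. The scalar component of $p\in J_k$ is denoted by $p_0$.

**Definition 1.2.** A field is *of Gelfand–Vilenkin form* if, for some $k$ and some continuous $f:J_k\to\mathbb C$ with $f(0)=0$,
$$L(\varphi)=\exp\int f(j^k\varphi(x))\,dx\qquad\text{for all }\varphi\in\mathcal D. \tag{1.2}$$

Such an $L$ has no zeros, and it satisfies the *three-term identity*
$$L(\varphi+u+v)L(\varphi)=L(\varphi+u)L(\varphi+v)\qquad\text{whenever }\operatorname{supp}u\cap\operatorname{supp}v=\emptyset. \tag{1.3}$$

A *weight* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call it *convergent* or *divergent* according to the behavior of $\int_1^\infty\omega(t)t^{-2}\,dt$.

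**Definition 1.3.** (a) A random variable is *determinate* if all its moments are finite and no other law on $\mathbb R$ has the same moments. A field is determinate if every $X(\varphi)$ is.

(b) A field has *$\omega$-tails* if $\mathbb E\exp\omega(|X(\varphi)|)<\infty$ for every $\varphi\in\mathcal D$.

The *order* of a Gelfand field with finite moments is the least integer $m\ge0$ such that $\operatorname{Var}X(\varphi)\le C\|\varphi\|_{H^m}^2$ for all $\varphi$. Here $H^m$ is the Sobolev space. Such an $m$ exists by Fact 2.1.

### 1.2. An example without factorization

Let $W$ be white noise on $\mathbb R$, and put $X(\varphi)=W(\varphi')$. Then $\mathcal F_{(-1,1)}$ is generated by the variables $W(h)$, where $h\in L_2(-1,1)$ has integral zero. The $\sigma$-field $\mathcal F_{(-1,0)}\vee\mathcal F_{(0,1)}$ uses only those $h$ whose integral vanishes on each half. It is therefore independent of $W(\mathbf 1_{(0,1)}-\mathbf 1_{(-1,0)})$, which is $\mathcal F_{(-1,1)}$-measurable.

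Thus deleting a single point can lose information. For this reason one cannot simply cut a Gelfand field into small independent summands, as one cuts a Lévy process. Our counterexamples are built from perturbations that become invisible when one point is deleted.

### 1.3. On the question of Gelfand and Vilenkin

**Theorem 1.4.** Let $X$ be a determinate Gelfand field of order $m$.

(a) Formula (1.2) holds with $k=2m$ and a smooth $f$.

(b) Every Gelfand field that has the same law as $X$ on some nonempty open set has the same law as $X$.

**Theorem 1.5.** For every $d\ge1$ and every convergent weight $\omega$ there are Gelfand fields $X^-,X^0,X^+$ with $\omega$-tails, invariant in law under all isometries of $\mathbb R^d$, such that:

(a) the three fields have the same law on every open set that contains no closed cube of side $2$, for instance on the complement of the lattice $d^{-1/2}\mathbb Z^d$;

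(b) $X^0$ is of Gelfand–Vilenkin form;

(c) the characteristic functional of $X^+$ is strictly positive and violates (1.3);

(d) the characteristic functional of $X^-$ is real and takes negative values, hence has zeros.

So $X^-$ has no exponent $M$, while $X^+$ has an exponent that admits no integral representation. For regular weights the two theorems leave no gap.

**Corollary 1.6.** Let $\omega$ be a weight such that $s\mapsto\omega(e^s)$ is convex for large $s$. The following conditions are equivalent:

(a) $\int_1^\infty\omega(t)t^{-2}\,dt=\infty$;

(b) every Gelfand field with $\omega$-tails is of Gelfand–Vilenkin form;

(c) the characteristic functional of every such field satisfies (1.3);

(d) the characteristic functional of every such field has no zeros;

(e) two such fields with the same law on the open unit ball have the same law.

For example, if $\omega(t)=t/(\log t)^{a}$ for large $t$, with $a\ge0$, these conditions hold exactly when $a\le1$.

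### 1.4. On noises

**Definition 1.7.** A *local system* consists of a standard Borel probability space $(\Omega,\mathcal G,P)$, a Borel measure preserving action $(T_x)_{x\in\mathbb R^d}$, and sub-$\sigma$-fields $\mathcal G_U$ indexed by open sets, such that $\mathcal G_{\mathbb R^d}=\mathcal G$ and:

(N1) $\mathcal G_{\bigcup_iU_i}=\bigvee_i\mathcal G_{U_i}$ for every family of open sets;

(N2) $\mathcal G_U$ and $\mathcal G_V$ are independent when $U\cap V=\emptyset$;

(N3) if $Y$ is $\mathcal G_U$-measurable, then $Y\circ T_x$ is $\mathcal G_{U+x}$-measurable.

It is a *noise* if also:

(N4) $\mathcal G_{U\setminus\mathsf H}=\mathcal G_U$ for every open $U$ and every hyperplane $\mathsf H$ orthogonal to a coordinate axis.

This is the usual notion [3, 13], with the $\sigma$-fields extended from boxes to open sets by taking joins.

A *grid* is a finite family of such hyperplanes. It cuts $\mathbb R^d$ into open cells. For a noise, the $\sigma$-fields of the cells are independent and generate $\mathcal G$. The *first chaos* consists of those centered $Z\in L_2$ that satisfy $Z=\sum_{\text{cells }C}\mathbb E(Z\mid\mathcal G_C)$ for every grid. The noise is *classical* if its first chaos generates $\mathcal G$. It is *black* if $\mathcal G$ is nontrivial and the first chaos is zero.

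For a sequence $X=(X_1,X_2,\dots)$ of fields on one probability space, put $X(\varphi)=\sum_nX_n(\varphi_n)$, where $\varphi=(\varphi_n)$ has finitely many nonzero entries. We call $X$ a *Gelfand sequence* if it is jointly stationary and $X(\varphi),X(\psi)$ are independent whenever $\varphi_n\psi_{n'}=0$ for all $n,n'$. The $\sigma$-fields $\mathcal F_U$ and Definition 1.3 extend verbatim.

We say that $X$ *carries* a local system if $X$ is defined on an extension of $(\Omega,P,T)$, satisfies $X(\varphi)\circ T_x=X(\tau_x\varphi)$, and
$$\mathcal G_U\subset\mathcal F_U\qquad\text{for every open }U.$$

**Theorem 1.8.** Every noise carried by a determinate Gelfand sequence is classical.

**Theorem 1.9.** For every convergent weight $\omega$, every local system is carried by a Gelfand sequence with $\omega$-tails.

Theorem 1.9 applies in particular to the black noises of [15], [12] and [3].

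**Question 1.10.** Can a single Gelfand field, rather than a sequence, carry a black noise?

### 1.5. On earlier work

The case $k=0$ of (1.2) is the Lévy white noise; see [7] and, for a recent account, [4]. We do not study which functions $f$ can occur for larger $k$.

Rao [11] represents continuous functionals $M$ for which every increment $M(\varphi+\cdot)-M(\varphi)$ is additive on functions with zero product. For $L=e^M$ this implies (1.3).

Brouder, Dang, Laurent-Gengoux and Rejzner [2] represent a smooth functional, locally in $\varphi$, by an integral over jets. They assume the additive form of (1.3) and smoothness of the gradient. They also point out that for general functionals of smooth functions, additivity on disjoint supports is not enough. Theorem 1.5 shows that it is not enough even for logarithms of positive definite functionals.

In Theorem 1.4 the three-term identity, the smoothness of the gradient and the absence of zeros are all proved rather than assumed. The final passage from the gradient to $f$ is of the same kind as in [2].

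The construction behind Theorem 1.5 uses several old devices: the modification of a characteristic function away from the origin ([5], Section XV.2), Ingham's infinite product [8], stratified sampling, and Matérn's hard-core thinning [9]. Theorem 1.8 rests on Tsirelson's spectral criterion of classicality [14].

## 2. Preliminaries

The facts in this section are standard. We prove those that we do not quote. The letters $c,C$ denote positive constants whose values may change.

### 2.1. Moments

**Fact 2.1.** Let $X$ be a Gelfand field with all moments finite. Then $X:\mathcal D\to L_p$ is continuous for every $p<\infty$, the mean $\mathbb EX(\varphi)$ is a constant multiple of $\int\varphi$, and $X$ has finite order.

*Proof.* Continuity follows from the closed graph theorem, applied to the test functions supported in a fixed compact set. The mean is then a translation invariant distribution, hence a constant.

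Continuity also gives an $m$ such that $\|X(\varphi)\|_2\le C\|\varphi\|_{H^m}$ when $\operatorname{supp}\varphi\subset[-1,1]^d$. Take a partition of unity $\theta_i=\tau_i\theta$, $i\in\mathbb Z^d$, with $\operatorname{supp}\theta\subset(-1,1)^d$. Each $X(\theta_i\varphi)$ is correlated with at most $3^d$ of these variables. Hence
$$\operatorname{Var}X(\varphi)\le C\sum_i\|\theta_i\varphi\|_{H^m}^2\le C\|\varphi\|_{H^m}^2.\qquad\square$$

**Fact 2.2** (Carleman, M. Riesz; see [1], Chapter 2). (a) If all moments of $Y$ are finite and $\sum_n\|Y\|_{2n}^{-1}=\infty$, then $Y$ is determinate.

(b) If $Y$ is determinate, the polynomials in $Y$ are dense in $L_2(\sigma(Y))$.

**Fact 2.3.** Let $\omega$ be a divergent weight such that $h(s)=\omega(e^s)$ is convex for $s\ge s_0$. If $\mathbb Ee^{\omega(|Y|)}<\infty$, then $Y$ is determinate.

*Proof.* The right derivative $h'$ is unbounded, since otherwise $\omega(t)=O(\log t)$. Put $t_n=\inf\{t\ge e^{s_0}:h'(\log t)\ge n\}$. The function $t^ne^{-\omega(t)}$ is nonincreasing for $t\ge t_n$. Hence $t^n\le t_n^ne^{\omega(t)}$ for all $t\ge0$, and $\|Y\|_n\le Ct_n$.

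For $t\ge e^{s_0}$ we have $h'(\log t)\le1+\#\{n:t_n\le t\}$, so
$$\omega(t)\le C+\log t+\sum_n\log^+(t/t_n).$$
Integrating against $t^{-2}dt$ gives $\sum_n1/t_n=\infty$. Since $t_n$ is nondecreasing, Fact 2.2(a) applies. $\square$

### 2.2. Local operators

**Fact 2.4** (Peetre [10]). Let $A:\mathcal D\to C^\infty(\mathbb R^d;\mathbb C)$ be linear, with $\operatorname{supp}Au\subset\operatorname{supp}u$ for all $u$. Then on each bounded open set $A$ is a differential operator of finite order with smooth coefficients.

### 2.3. Convergent weights

If $\omega(t)/t$ is nonincreasing, as it is for a weight, then $\omega$ is subadditive and $\omega(Ct)\le C\omega(t)$ for $C\ge1$. If also $\int_1^\infty\omega(t)t^{-2}dt<\infty$, then $\omega(t)/t\to0$.

**Fact 2.5.** For every convergent weight $\omega$ there is a weight $\omega_1$ such that $\omega=o(\omega_1)$ at infinity and
$$\omega_1(t)\le t,\qquad \omega_1(t)\ge c\sqrt t\ \ (t\ge1),\qquad\int_1^\infty\frac{\omega_1(t)}{t^2}\,dt<\infty. \tag{2.1}$$
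The function $\omega_2$ defined by
$$\omega_2(s^{d+1})=s^d\omega_1(s)\qquad(s\ge0) \tag{2.2}$$
also satisfies (2.1). It is continuous and nondecreasing, and $\omega_2(t)/t$ is nonincreasing.

*Proof.* Put $\tilde\omega(t)=\omega(t)+\sqrt t$. By dominated convergence we can choose $0<\varepsilon_k\le2^{-k}$ with
$$\int_1^\infty\min(\tilde\omega(t),\varepsilon_kt)\,t^{-2}\,dt\le2^{-k}.$$
Take $\omega_1(t)=\sum_{k\ge1}\min(\tilde\omega(t),\varepsilon_kt)$. Each summand equals $\tilde\omega(t)$ for large $t$, so $\omega_1$ has the stated properties. Those of $\omega_2$ follow from $\omega_2(t)/t=\omega_1(s)/s$ and $dt/t=(d+1)\,ds/s$, where $t=s^{d+1}$. $\square$

**Fact 2.6** (after Ingham [8]). For every $A>0$ there is a random variable $\eta$ whose characteristic function $\chi$ is nonnegative and vanishes outside $[-1,1]$, and for which $\mathbb E\bigl[|\eta|e^{A\omega_2(|\eta|)}\bigr]<\infty$.

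*Proof.* The numbers $b_k=eA\omega_2(k)/k^2$ are summable. Choose $k_0$ with $2\sum_{k\ge k_0}b_k\le1$, and put
$$F(t)=\prod_{k\ge k_0}\Bigl(\frac{\sin b_kt}{b_kt}\Bigr)^2.$$
This is the characteristic function of a law on $[-1,1]$.

For large $t$ we have $A\omega_2(t)\le t$. Every $k\le A\omega_2(t)$ then satisfies $b_kt\ge eA\omega_2(t)/k\ge e$. Hence $F(t)\le Ce^{-2A\omega_2(|t|)}$.

Let $\eta$ have density proportional to $F$. The moment bound follows from $\omega_2(t)\ge c\sqrt t$. By Fourier inversion, $\chi$ is a positive multiple of the density of the law on $[-1,1]$ just mentioned. $\square$

## 3. Determinate fields; proving Theorem 1.4

In this section $X$ is a determinate Gelfand field of order $m$. Subtracting the mean changes $f$ by a multiple of $p_0$, so we assume that $X$ is centered.

### 3.1. Cumulants

The first lemma is folklore. It holds for every Gelfand field with finite moments.

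**Lemma 3.1.** If two of $\varphi_1,\dots,\varphi_n$ have disjoint supports, the joint cumulant of $X(\varphi_1),\dots,X(\varphi_n)$ vanishes.

*Proof.* Let the supports of $\varphi_1$ and $\varphi_2$ be at distance $\delta>0$. By multilinearity and a partition of unity we may assume that the other supports have diameter less than $\delta/n$. Join two indices when the corresponding supports meet. Then $1$ and $2$ lie in different components. So the variables split into two nonempty independent groups, and the cumulant is zero. $\square$

*Proof of Theorem 1.4(b).* By stationarity, the other field $X'$ has the same law as $X$ on all balls of some radius $\varepsilon$. A partition of unity shows that all its moments are finite.

Split $\varphi$ into finitely many pieces whose supports have diameter less than $\varepsilon/3$, and expand the $n$th cumulants of $X(\varphi)$ and $X'(\varphi)$. By Lemma 3.1, only tuples of pieces with pairwise intersecting supports contribute. Each such tuple lies in a ball of radius $\varepsilon$. Thus $X(\varphi)$ and $X'(\varphi)$ have the same cumulants, hence the same moments, hence the same law. $\square$

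**Lemma 3.2.** The three-term identity (1.3) holds.

*Proof.* Let $c_n(\psi)$ be the $n$th cumulant of $X(\psi)$. By Lemma 3.1,
$$c_n(\varphi+u+v)+c_n(\varphi)=c_n(\varphi+u)+c_n(\varphi+v),$$
because the difference consists of joint cumulants involving both $X(u)$ and $X(v)$.

Let $\tau$ be a translation that moves the union of the three supports off itself. By independence and stationarity, the variables
$$X(\varphi+u+v+\tau\varphi)\qquad\text{and}\qquad X(\varphi+u+\tau(\varphi+v))$$
have the same cumulants. By determinacy they have the same law. Their characteristic functions at $1$ are the two sides of (1.3). $\square$

### 3.2. Absence of zeros

For a complex $Z\in L_2$, let $RZ$ be the distribution $\psi\mapsto\mathbb E[ZX(\psi)]$. The operator $R:L_2\to H^{-m}$ is bounded. Call $Z$ *elementary* if
$$Z=e^{iX(\varphi)}X(\varphi_1)\cdots X(\varphi_n),\qquad n\ge0.$$

**Lemma 3.3.** If $Z$ is elementary, then $RZ\in H^s$ for every $s$. In particular, $RZ$ is a smooth function. It depends smoothly on $\varphi,\varphi_1,\dots,\varphi_n$, as an element of $H^s$, when these range over a finite-dimensional subspace of $\mathcal D$.

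*Proof.* By Fact 2.1 and Hölder's inequality, an elementary variable depends smoothly, in every $L_p$ with $p<\infty$, on finitely many parameters on which its test functions depend smoothly.

Let $\Delta_lZ$ be obtained from $Z$ by the product and chain rules, with $\Delta_lX(\psi)=X(\partial_l\psi)$. It is a linear combination of elementary variables. The number $\mathbb E[ZX(\psi)]$ is unchanged when all the test functions are translated together. Differentiating in the translation gives
$$\mathbb E[(\Delta_lZ)X(\psi)]+\mathbb E[ZX(\partial_l\psi)]=0,$$
that is, $\partial_lRZ=R\Delta_lZ$.

By iteration, every derivative of $RZ$ belongs to the same space $H^{-m}$ and depends smoothly on the parameters there. This proves both assertions. $\square$

**Proposition 3.4.** $L$ has no zeros.

*Proof.* Suppose that $L(\varphi)=0$. Put $Y=X(\varphi)$ and
$$P_n(\psi)=\mathbb E[e^{iY}X(\psi)^n].$$
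Not all $P_n$ vanish identically. Otherwise $\mathbb E[Y^ne^{iY}]=0$ for all $n\ge0$. Then multiplying the law of $Y$ by $1+\cos y$, or by $1+\sin y$, would preserve all moments. Determinacy would give $\cos Y=\sin Y=0$ almost surely, which is impossible.

Let $n$ be the least index with $P=P_n\not\equiv0$. Then $n\ge1$, and
$$L(\varphi+t\psi)=\frac{(it)^n}{n!}P(\psi)+o(t^n).$$
Apply (1.3) to $\varphi+t\psi$, $tu$, $tv$ and compare the terms of order $t^{2n}$:
$$P(\psi+u+v)P(\psi)=P(\psi+u)P(\psi+v)\qquad\text{if }\operatorname{supp}u\cap\operatorname{supp}v=\emptyset. \tag{3.1}$$

Fix $\psi$ with $P(\psi)\ne0$. The derivative of $P$ at $\psi$ in the direction $u$ is $\int Gu$, where $G=nR(e^{iY}X(\psi)^{n-1})$. By Lemma 3.3, $G$ is continuous. It is not identically zero, since $\int G\psi=nP(\psi)$. Hence there are $u_0,\dots,u_n\in\mathcal D$ with pairwise disjoint supports and $\int Gu_l\ne0$ for each $l$.

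Repeated use of (3.1) gives
$$P\Bigl(\psi+t\sum_{l=0}^nu_l\Bigr)P(\psi)^n=\prod_{l=0}^nP(\psi+tu_l).$$
The left side is a polynomial in $t$ of degree at most $n$. The right side is a product of $n+1$ nonconstant polynomials. This is a contradiction. $\square$

### 3.3. The integrand

By Proposition 3.4 and Lemma 3.3, $G_\varphi=iR(e^{iX(\varphi)})/L(\varphi)$ is a well-defined smooth function. It satisfies
$$\frac{d}{dt}L(\varphi+tv)\Big|_{t=0}=L(\varphi)\int G_\varphi v,\qquad G_{\tau_x\varphi}=\tau_xG_\varphi. \tag{3.2}$$

**Lemma 3.5.** $G_\varphi(0)$ depends only on $j^{2m}\varphi(0)$.

*Proof.* Put $A_\varphi u=\frac d{dt}G_{\varphi+tu}|_{t=0}$. By Lemma 3.3 this is a smooth function, linear in $u$. With a local branch of the logarithm,
$$\int vA_\varphi u=\partial_s\partial_t\log L(\varphi+tu+sv)\big|_{s=t=0}.$$
By (1.3) this vanishes when $u$ and $v$ have disjoint supports. So $A_\varphi$ does not enlarge supports, and by Fact 2.4 it is a differential operator near $0$.

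Computing the derivative and using the Cauchy–Schwarz inequality, we get
$$\Bigl|\int vA_\varphi u\Bigr|\le\frac{2\|X(u)\|_2\|X(v)\|_2}{|L(\varphi)|^2}\le C_\varphi\|u\|_{H^m}\|v\|_{H^m}.$$
Extend this bound to complex $u,v$. Take $u=\theta e^{it\langle\zeta,x\rangle}$ and $v=\theta e^{-it\langle\zeta,x\rangle}$, with $\theta$ supported near $0$.

If $A_\varphi$ has order $N$ there, with principal symbol $\sigma$, the integral equals $t^N\int\theta(x)^2\sigma(x,\zeta)\,dx+O(t^{N-1})$, while the bound is $O(t^{2m})$. Since $\theta$ and $\zeta$ are arbitrary, $N\le2m$.

Consequently, if $j^{2m}u(0)=0$, then
$$G_{\varphi+u}(0)-G_\varphi(0)=\int_0^1(A_{\varphi+tu}u)(0)\,dt=0.\qquad\square$$

*Proof of Theorem 1.4(a).* Choose a linear map $p\mapsto\varphi_p$ from $J_{2m}$ to $\mathcal D$ with $j^{2m}\varphi_p(0)=p$. The function $\Gamma(p)=G_{\varphi_p}(0)$ is smooth by Lemma 3.3. Lemma 3.5 and (3.2) give $G_\varphi(x)=\Gamma(j^{2m}\varphi(x))$. Therefore
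$$\frac d{dt}L(t\varphi)=L(t\varphi)\int\varphi(x)\,\Gamma(t\,j^{2m}\varphi(x))\,dx.$$
So (1.2) holds with $f(p)=p_0\int_0^1\Gamma(tp)\,dt$. $\square$

## 4. A perturbation on a cube

From now on $\omega$ is a convergent weight, and $\omega_1,\omega_2$ are as in Fact 2.5. We put
$$Q=[-1,1]^d,\qquad\ell=10d,\qquad m=\ell+d+1.$$
These orders are not optimized. Let $\rho$ be the probability density on $J_\ell$ proportional to $e^{-\omega_1(|a|)}$.

We use three probability measures on $\mathcal D'$, given by their Fourier transforms:
$$
\begin{aligned}
\hat\alpha(\varphi)&=\exp\Bigl(-\lambda\int_Q(1-\cos\varphi(y))\,dy\Bigr),\\
\hat\beta(\varphi)&=\exp\Bigl(-\int_Q\int_{J_\ell}\bigl(1-\cos\langle a,j^\ell\varphi(y)\rangle\bigr)\rho(a)\,da\,dy\Bigr),\\
\hat\gamma(\varphi)&=\exp\Bigl(-\tfrac12\int_Q|j^m\varphi(y)|^2\,dy\Bigr).
\end{aligned}
$$
Here $\lambda>0$ is a parameter. The first two measures are compound Poisson and the third is Gaussian. All three live on distributions supported in $Q$. Let $\mu=\alpha*\beta*\gamma$.

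**Proposition 4.1.** There is a constant $C_0$, independent of $\lambda$, and for each $\lambda$ a continuous functional $w:\mathcal D\to[0,\infty)$, such that:

(a) $w(\varphi)$ depends only on $\varphi|_Q$, and $w(\varphi)=0$ if $\varphi$ has a zero in $Q$;

(b) $w(\varphi)\ge e^{2^d\lambda}/(2C_0)$ if $\varphi=\pi$ on $Q$;

(c) for every $t\in[-1,1]$ there is a probability measure $\mu_t\le2\mu$ with $\hat\mu_t=\hat\mu\cdot(1+tw)$.

Three lemmas precede the proof. The first produces a random distribution whose Fourier transform has bounded support in the uniform norm. The other two show that, after Gaussian smoothing, its law is dominated by a multiple of $\beta*\gamma$.

For $h\in C^1(Q;J_\ell)$ and smooth $u$, write
$$z_h(u)=\int_Q\langle h(y),j^\ell u(y)\rangle\,dy.$$

### 4.1. A Fourier transform with bounded support

**Lemma 4.2.** For every $A>0$ there is a random $h\in C^1(Q;J_\ell)$ such that $\mathbb E\exp(A\omega_2(\|h\|_{C^1}))<\infty$, the functional $\Theta(u)=\mathbb Ee^{iz_h(u)}$ is nonnegative, and
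$$\Theta(u)=0\qquad\text{whenever }\max_Q|u|>1.$$

*Proof.* The operator $\Lambda=1-\sum_i\partial_i(1-y_i^2)\partial_i$ is symmetric on $C^\infty(Q)$, since the boundary terms vanish. The normalized tensor products $e_k$ of Legendre polynomials, $k\in\{0,1,\dots\}^d$, form an orthonormal basis of $L_2(Q)$. They satisfy
$$\Lambda e_k=s_ke_k,\qquad s_k=1+\sum_ik_i(k_i+1).$$

On $[-1,1]$ the classical Legendre polynomial of degree $n$ is bounded by $1$, its derivative is bounded by $n(n+1)/2$, and its normalizing factor is $\sqrt{n+1/2}$. Hence
$$\|e_k\|_\infty\le s_k^{d},\qquad\|e_k\|_{C^1}\le Cs_k^{2d}.$$
Also, $S=\sum_ks_k^{-d}$ is finite.

Let $\eta_k$ be independent copies of a variable $\eta$ from Fact 2.6, with a constant $A'$ to be chosen. Put $V=S\sum_ks_k^{-3d}\eta_ke_k$. This series converges almost surely in $C^1(Q)$.

The operator $\Lambda^{5d}$ has order $\ell$ and polynomial coefficients, so $\Lambda^{5d}u=\langle b,j^\ell u\rangle$ for a polynomial map $b:Q\to J_\ell$. Take $h=Vb$. Then
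$$z_h(u)=\int_QV\Lambda^{5d}u=S\sum_ks_k^{2d}\eta_k\langle u,e_k\rangle,$$
and therefore
$$\Theta(u)=\prod_k\chi\bigl(Ss_k^{2d}\langle u,e_k\rangle\bigr)\ge0.$$
If $\Theta(u)\ne0$, then $|\langle u,e_k\rangle|\le S^{-1}s_k^{-2d}$ for all $k$. The Legendre series of $u$ then converges uniformly, and $\max_Q|u|\le S^{-1}\sum_ks_k^{-d}=1$.

Finally, $\|h\|_{C^1}\le C_1\sum_ks_k^{-d}|\eta_k|$, where $C_1\ge1$ depends only on $d$. Choose $A'=AC_1$. We use subadditivity of $\omega_2$, the bound $\omega_2(t)\le t$, and $e^x\le1+xe^x$ for $x\ge0$:
$$
\begin{aligned}
\mathbb Ee^{A\omega_2(\|h\|_{C^1})}&\le\prod_k\mathbb Ee^{A'\omega_2(s_k^{-d}|\eta|)}\\
&\le\prod_k\Bigl(1+A's_k^{-d}\,\mathbb E\bigl[|\eta|e^{A'\omega_2(|\eta|)}\bigr]\Bigr)<\infty.\qquad\square
\end{aligned}
$$

### 4.2. Domination

Put $\|\varphi\|_Q^2=\int_Q|j^m\varphi|^2$. Let $\mathcal W$ be the Hilbert space of distributions that are bounded with respect to this seminorm, with the dual norm.

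**Lemma 4.3.** Let $Z$ be a random element of $\mathcal W$ with mean $z$ and with $\sigma^2=\mathbb E\|Z-z\|_{\mathcal W}^2<\infty$. Then
$$\delta_z*\gamma\le e^{\sigma^2/2}\,\operatorname{law}(Z)*\gamma.$$

*Proof.* By the monotone class theorem it suffices to compare the joint laws of finitely many evaluations. Test functions of seminorm zero are annihilated almost surely under both measures. So we may assume that the test functions are orthonormal for $\|\cdot\|_Q$.

Then $\gamma$ becomes the standard normal law on $\mathbb R^n$. Let $\bar Z,\bar z\in\mathbb R^n$ be the images of $Z,z$. The inequalities of Jensen and Bessel give, for every $y\in\mathbb R^n$,
$$\mathbb Ee^{-|y-\bar Z|^2/2}\ge e^{-\mathbb E|y-\bar Z|^2/2}\ge e^{-\sigma^2/2}e^{-|y-\bar z|^2/2}.$$
This is the required inequality between densities. $\square$

**Lemma 4.4.** There is $A_0$, depending only on $d$ and $\omega_1$, such that for every $h\in C^1(Q;J_\ell)$,
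$$\delta_{z_h}*\gamma\le\exp\bigl(A_0+A_0\,\omega_2(\|h\|_{C^1})\bigr)\,\beta*\gamma.$$

*Proof.* Let $n$ be the least positive integer with $n^{d+1}\ge\|h\|_{C^1}$. Divide $Q$ into $N=(2n)^d$ cubes $Q_i$ of side $1/n$. Choose $y_i$ uniformly in $Q_i$ and $u_i$ uniformly in the unit ball of $J_\ell$, all independently. Put
$$a_i=n^{-d}h(y_i)+u_i,\qquad Z(\varphi)=\sum_{i=1}^N\langle a_i,j^\ell\varphi(y_i)\rangle.$$
Then $\mathbb EZ=z_h$ and $|a_i|\le n+1$.

We first bound the variance. Since $m>\ell+1+d/2$, the Sobolev inequality gives $\|\varphi\|_{C^{\ell+1}(Q)}\le C\|\varphi\|_Q$. If $\|\varphi\|_Q\le1$, the function $n^{-d}\langle h,j^\ell\varphi\rangle$ is $Cn$-Lipschitz on $Q$, so its oscillation on $Q_i$ is at most $C$. Also $|\langle u_i,j^\ell\varphi(y_i)\rangle|\le C$.

Thus each summand of $Z$ stays within distance $C$ of a nonrandom point of $\mathcal W$. The summands are independent, so
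$$\mathbb E\|Z-z_h\|_{\mathcal W}^2\le CN. \tag{4.1}$$

Next we compare the law of $Z$ with $\beta$. Consider the measure $\prod_idy_i\,\rho(a_i)\,da_i$ on $\prod_i(Q_i\times J_\ell)$. With respect to it, the random vector $(y_i,a_i)_{i\le N}$ has density at most $(Cn^de^{\omega_1(n+1)})^N$.

On the other hand, $\beta$ is the law of $\varphi\mapsto\sum\langle a,j^\ell\varphi(y)\rangle$, summed over a Poisson process of intensity $dy\,\rho(a)\,da$ on $Q\times J_\ell$. On the event that each $Q_i$ receives exactly one point, these points are distributed as $e^{-2^d}$ times the product measure above. Hence
$$\operatorname{law}(Z)\le e^{2^d}\bigl(Cn^de^{\omega_1(n+1)}\bigr)^N\beta. \tag{4.2}$$

Combine Lemma 4.3 with (4.1) and (4.2). By (2.1), $1+\log n\le C\omega_1(n)$. So the total constant is at most
$$\exp(Cn^d\omega_1(n))=\exp(C\omega_2(n^{d+1})).$$
The lemma follows, since $n^{d+1}\le\max(1,2^{d+1}\|h\|_{C^1})$. $\square$

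*Proof of Proposition 4.1.* Take $h$ from Lemma 4.2 with $A=A_0$, and let $\zeta$ be the law of $z_h$. Averaging Lemma 4.4 over $h$ gives
$$\zeta*\gamma\le C_0\,\beta*\gamma,$$
where $C_0$ does not depend on $\lambda$.

Define a signed measure by $\nu(dz)=\cos(z(\pi))\,\zeta(dz)$. Here $\pi$ is the constant function, and $z(\pi)$ makes sense because $z$ is supported in $Q$. Then $|\nu|\le\zeta$, and
$$\hat\nu(\varphi)=\tfrac12\bigl(\Theta(\varphi+\pi)+\Theta(\varphi-\pi)\bigr)\ge0.$$
By Lemma 4.2, $\hat\nu(\varphi)=0$ if $\varphi$ has a zero in $Q$. In particular, $\nu$ has total mass zero. Put
$$\varepsilon=\frac{e^{-2^d\lambda}}{C_0},\qquad w=\frac{\varepsilon\hat\nu}{\hat\alpha\hat\beta},\qquad\mu_t=\mu+t\varepsilon\,\nu*\gamma.$$
Property (a) is now clear.

If $\varphi=\pi$ on $Q$, then $\hat\nu(\varphi)\ge1/2$, $\hat\beta(\varphi)\le1$ and $\hat\alpha(\varphi)=e^{-2\cdot2^d\lambda}$. This gives (b).

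The Poisson process that defines $\alpha$ is empty with probability $e^{-2^d\lambda}$. Therefore
$$\varepsilon|\nu|*\gamma\le e^{-2^d\lambda}\beta*\gamma\le\mu.$$
Thus $0\le\mu_t\le2\mu$. The total mass of $\mu_t$ is $1$, and its Fourier transform is as stated in (c). $\square$

## 5. Stationary fields; proving Theorem 1.5

### 5.1. Placing the cubes

For $p\in J_m$, treating $J_\ell$ as a subspace of $J_m$, put
$$q(p)=\lambda(1-\cos p_0)+\int_{J_\ell}(1-\cos\langle a,p\rangle)\rho(a)\,da+\tfrac12|p|^2.$$
This function is $O(d)$-invariant. Hence, for every isometry $g$ of $\mathbb R^d$,
$$\hat\mu(\varphi\circ g)=\exp\Bigl(-\int_{gQ}q(j^m\varphi)\Bigr).$$
For any bounded Borel $k\ge0$, the expression $\exp(-\int k\,q(j^m\varphi))$ is the characteristic functional of a field, namely the sum of a Gaussian field and two locally finite compound Poisson fields.

Let $dg$ be the Haar measure on the isometry group, normalized as Lebesgue measure times the uniform law on $O(d)$. Let $\Pi$ be a Poisson process of intensity $dg$. We call $g(0)$ the *center* of $g$.

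Let $\Pi^*$ consist of those $g\in\Pi$ for which no other point of $\Pi$ has its center in the open ball $B(g(0),1)$. This ball is contained in $gQ$. The process $\Pi^*$ has intensity $\kappa\,dg$, where $\kappa=\exp(-\operatorname{vol}B(0,1))$.

The centers of $\Pi^*$ are at mutual distance at least $1$. So each point of $\mathbb R^d$ lies in at most $K=K(d)$ of the cubes $gQ$, $g\in\Pi^*$. Likewise, at most $N(\varphi)$ of these cubes meet $\operatorname{supp}\varphi$, where $N(\varphi)$ is finite and nonrandom.

Let $X^0$ be the field with characteristic functional
$$L^0(\varphi)=\exp\Bigl(-K\int q(j^m\varphi)\Bigr).$$
For a Borel function $t:\mathbb R^d\to[-1,1]$, define
$$L_t(\varphi)=L^0(\varphi)\;\mathbb E\prod_{g\in\Pi^*}\bigl(1+t(g(0))\,w(\varphi\circ g)\bigr). \tag{5.1}$$
By Proposition 4.1(a), a factor differs from $1$ only if $gQ\subset\{\varphi\ne0\}$.

**Proposition 5.1.** $L_t$ is the characteristic functional of a field $X_t$ with independent values. Moreover, for every $\varphi$,
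$$\mathbb Ee^{\omega(|X_t(\varphi)|)}\le2^{N(\varphi)}\,\mathbb Ee^{\omega(|X^0(\varphi)|)}<\infty. \tag{5.2}$$

*Proof.* Given $\Pi$, take independent random distributions $Z$ and $Z_g$, $g\in\Pi^*$. Here $Z_g$ has law $\mu_{t(g(0))}$, and $Z$ has characteristic functional
$$\exp\Bigl(-\int\Bigl(K-\sum_{g\in\Pi^*}\mathbf 1_{gQ}\Bigr)q(j^m\varphi)\Bigr).$$
Put
$$X_t(\varphi)=Z(\varphi)+\sum_{g\in\Pi^*}Z_g(\varphi\circ g).$$
At most $N(\varphi)$ terms of the sum are nonzero. Proposition 4.1(c) shows that the characteristic functional of $X_t$ is (5.1).

If every $\mu_{t(g(0))}$ is replaced by $\mu$, the conditional law given $\Pi$ becomes that of $X^0$. Since $\mu_{t(g(0))}\le2\mu$, this proves the first inequality in (5.2).

The variable $X^0(\varphi)$ is the sum of a Gaussian variable and a Poisson number of independent jumps. Each jump is either bounded, or bounded by $C|a|$ with $a$ of density $\rho$. Since $\omega=o(\omega_1)$, the integral $\int e^{\omega(C|a|)}\rho(a)\,da$ is finite. Subadditivity of $\omega$ now gives the second inequality in (5.2).

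Finally, let $\varphi\psi=0$, and put $U=\{\varphi\ne0\}$, $V=\{\psi\ne0\}$. These are disjoint open sets. All derivatives of $\psi$ vanish on $\overline U$, and all derivatives of $\varphi$ vanish off $\overline U$. Hence $L^0$ satisfies (1.1).

A cube $gQ$ on which $\varphi+\psi$ has no zero is connected, so it lies in $U$ or in $V$. In the first case $\varphi+\psi=\varphi$ on it, and in the second $\varphi+\psi=\psi$. By Proposition 4.1(a), the product in (5.1) for $\varphi+\psi$ is therefore the product for $\varphi$ times the product for $\psi$.

Since $B(g(0),1)\subset gQ$, the product for $\varphi$ depends only on the points of $\Pi$ with centers in $U$. The product for $\psi$ depends only on those with centers in $V$. The two products are thus independent, and $L_t$ satisfies (1.1). $\square$

### 5.2. Detecting the perturbation

For $0<\delta<1/(4\sqrt d)$, choose $\varphi_\delta\in\mathcal D$ equal to $\pi$ on $(1+\delta)Q$ and supported in $(1+2\delta)Q$. Since $gQ$ contains the unit ball around $g(0)$,
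$$gQ\subset(1+2\delta)Q\quad\Longrightarrow\quad|g(0)|\le2\delta\sqrt d<\tfrac12. \tag{5.3}$$
At most one point of $\Pi^*$ has this property. Hence
$$L_t(\varphi_\delta)=L^0(\varphi_\delta)\Bigl(1+\kappa\int t(g(0))\,w(\varphi_\delta\circ g)\,dg\Bigr). \tag{5.4}$$

The set $\{g:gQ\subset(1+\delta)Q\}$ is a neighborhood of the identity, so it has measure $c_\delta>0$. Also, $g\mapsto w(\varphi_\delta\circ g)$ is continuous and compactly supported. By Proposition 4.1(b),
$$\frac{c_\delta\,e^{2^d\lambda}}{2C_0}\le\int w(\varphi_\delta\circ g)\,dg<\infty. \tag{5.5}$$

*Proof of Theorem 1.5.* Let $X^\pm$ be the fields $X_t$ for the constant functions $t=\pm1$, and let $L^\pm$ be their characteristic functionals. The law of $\Pi^*$ and the functional $L^0$ are invariant under isometries, and hence so are $L^\pm$. By Proposition 5.1, $X^-$, $X^0$ and $X^+$ are Gelfand fields with $\omega$-tails.

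If $\{\varphi\ne0\}$ contains no cube $gQ$, then $L^\pm(\varphi)=L^0(\varphi)$. This proves (a). Item (b) holds with $f=-Kq$.

Fix $\delta$. By (5.4) and (5.5), $L^-(\varphi_\delta)<0$ once $\lambda$ is large enough, and we fix such a $\lambda$. The function $s\mapsto L^-(s\varphi_\delta)$ is real and continuous, and it equals $1$ at $0$. This proves (d).

Since $w\ge0$, we have $L^+\ge L^0>0$. Moreover, $L^+(\varphi_\delta)>L^0(\varphi_\delta)$ by (5.4). Choose $u,v\in\mathcal D$ with disjoint supports in $B(0,1/2)$, each taking the value $\pi$ somewhere. Put $\varphi=\varphi_\delta-u-v$.

Each of $\varphi$, $\varphi+u$, $\varphi+v$ is supported in $(1+2\delta)Q$ and has a zero in $B(0,1/2)$. By (5.3), this zero belongs to every cube $gQ\subset(1+2\delta)Q$. So $L^+$ and $L^0$ agree on these three functions. They disagree on $\varphi+u+v=\varphi_\delta$. As $L^0$ is positive and satisfies (1.3), $L^+$ violates (1.3). This proves (c). $\square$

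*Proof of Corollary 1.6.* If $\omega$ is divergent, every field with $\omega$-tails is determinate by Fact 2.3, and Theorem 1.4 gives (b)–(e). If $\omega$ is convergent, Theorem 1.5 shows that each of (b)–(e) fails. $\square$

## 6. Noises

### 6.1. Classicality; proving Theorem 1.8

Consider a noise. For a grid, the joins of the $\sigma$-fields of its cells form a finite Boolean algebra. The union of these algebras over all grids is a noise-type Boolean algebra in the sense of [14], and its first chaos is the one defined in Section 1.4.

For a grid $b$, let $\mathcal H_n(b)$ be the closed linear span of the spaces $L_2(\mathcal G_U)$, where $U$ is a union of at most $n$ cells of $b$. Put $\mathcal H_n=\bigcap_b\mathcal H_n(b)$.

**Fact 6.1** (Tsirelson [14], Theorem 7.7). The noise is classical if and only if $\bigcup_n\mathcal H_n$ is dense in $L_2(\mathcal G)$.

In [14] the criterion is stated as finiteness almost everywhere of a counting function on the spectral space. That function is the supremum of the counting functions of the finite subalgebras, and every finite subalgebra is contained in the algebra of a grid. Thus $\mathcal H_n$ is the spectral subspace on which the counting function is at most $n$, and the two formulations agree.

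**Lemma 6.2.** Let a Gelfand sequence with finite moments carry the noise, and let $Z=X(\varphi^{(1)})\cdots X(\varphi^{(n)})$. Then $\mathbb E(Z\mid\mathcal G)\in\mathcal H_{2^dn}$.

*Proof.* Fix a grid $b$. By a partition of unity and multilinearity, we may assume that each $\varphi^{(i)}$ is supported in an open box that meets at most $2^d$ cells.

Let $U$ be the interior of the closure of the union of all cells met by these boxes. Let $V$ be the union of the other cells. Then $U\cap V=\emptyset$, and $Z$ is $\mathcal F_U$-measurable. By (N1) and (N4), $\mathcal G_U$ is generated by at most $2^dn$ cells, and $\mathcal G=\mathcal G_U\vee\mathcal G_V$.

The $\sigma$-field $\mathcal G_V\subset\mathcal F_V$ is independent of $\sigma(Z)\vee\mathcal G_U\subset\mathcal F_U$. Therefore
$$\mathbb E(Z\mid\mathcal G)=\mathbb E(Z\mid\mathcal G_U)\in\mathcal H_{2^dn}(b).$$
The grid was arbitrary. $\square$

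*Proof of Theorem 1.8.* The variables $\cos X(\varphi)$ and $\sin X(\varphi)$ span a dense subspace of $L_2(\mathcal F_{\mathbb R^d})$. By Fact 2.2(b), each of them is an $L_2$-limit of polynomials in $X(\varphi)$. So the polynomials in $X$ are dense in $L_2(\mathcal F_{\mathbb R^d})$.

Since $\mathcal G\subset\mathcal F_{\mathbb R^d}$, their conditional expectations given $\mathcal G$ are dense in $L_2(\mathcal G)$. By Lemma 6.2 these lie in $\bigcup_n\mathcal H_n$, and Fact 6.1 applies. $\square$

### 6.2. Universality; proving Theorem 1.9

Let a local system be given. We use (5.1), with any fixed $\lambda$, and let the system choose the function $t$.

For each $r\in\{1,\frac12,\frac13,\dots\}$, choose a countable set of Borel functions $Y:\Omega\to[-1,1]$ that generates $\mathcal G_{B(0,r)}$. For such a pair $(r,Y)$ and a point $o\in\Omega$, put
$$\Phi_{r,Y}(\varphi)(o)=L_t(\varphi(r\,\cdot)),\qquad\text{where }t(x)=Y(T_{rx}o).$$
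For fixed $o$ this is the characteristic functional of a field with independent values, by Proposition 5.1. For fixed $\varphi$ it is a Borel function of $o$.

We extend $\Omega$ by random distributions $X_{r,Y,i}$, $i=1,2,\dots$. Given $o$, they are independent, and $X_{r,Y,i}$ has characteristic functional $\Phi_{r,Y}(\cdot)(o)$. Let $X$ be this countable family.

**Lemma 6.3.** $X$ is a Gelfand sequence with $\omega$-tails. The action $T$ extends so that $X(\varphi)\circ T_x=X(\tau_x\varphi)$.

*Proof.* Translation invariance of $\Pi$ and $L^0$ gives
$$\Phi_{r,Y}(\varphi)\circ T_x=\Phi_{r,Y}(\tau_x\varphi). \tag{6.1}$$
So the action extends as stated and preserves the measure. In particular, $X$ is stationary.

The bound (5.2) does not depend on $t$. Together with conditional independence and subadditivity of $\omega$, it shows that $X$ has $\omega$-tails.

For a scalar test function $\varphi$, the variable $\Phi_{r,Y}(\varphi)$ is $\mathcal G_{\{\varphi\ne0\}}$-measurable. Indeed, for fixed $\Pi$, the product in (5.1) involves $Y\circ T_{rg(0)}$ only if
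$$B(rg(0),r)\subset r\,gQ\subset\{\varphi\ne0\}.$$
By (N3) this product is $\mathcal G_{\{\varphi\ne0\}}$-measurable, and averaging over $\Pi$ preserves that property.

Now let $\varphi=(\varphi_n)$ and $\psi=(\psi_n)$ satisfy $\varphi_n\psi_{n'}=0$ for all $n,n'$. By conditional independence and Proposition 5.1,
$$\mathbb E\bigl(e^{iX(\varphi+\psi)}\mid\mathcal G\bigr)=\mathbb E\bigl(e^{iX(\varphi)}\mid\mathcal G\bigr)\,\mathbb E\bigl(e^{iX(\psi)}\mid\mathcal G\bigr).$$
The two factors are measurable with respect to the $\sigma$-fields of the disjoint open sets $\bigcup_n\{\varphi_n\ne0\}$ and $\bigcup_n\{\psi_n\ne0\}$. By (N2) they are independent. Taking expectations, for all scalar multiples of $\varphi$ and $\psi$, shows that $X(\varphi)$ and $X(\psi)$ are independent. $\square$

*Proof of Theorem 1.9.* It remains to show that $\mathcal G_U\subset\mathcal F_U$. Fix $(r,Y)$ and $z\in\mathbb R^d$. Put $D=B(z,2r\sqrt d)$ and $\varphi(x)=\varphi_\delta((x-z)/r)$, so that $\operatorname{supp}\varphi\subset D$.

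The law of large numbers, applied conditionally on $o$, gives
$$\frac1n\sum_{i=1}^n\cos X_{r,Y,i}(\varphi)\longrightarrow\Phi_{r,Y}(\varphi)\qquad\text{almost surely}.$$
Hence $\Phi_{r,Y}(\varphi)$ is $\mathcal F_D$-measurable. By (5.4), (5.5) and (6.1), so is
$$\frac{\int Y\circ T_{z+rg(0)}\;w(\varphi_\delta\circ g)\,dg}{\int w(\varphi_\delta\circ g)\,dg}.$$

By (5.3), this is an average of the variables $Y\circ T_x$ over $|x-z|\le2r\delta\sqrt d$, with nonnegative weights. The map $x\mapsto Y\circ T_x$ is continuous in $L_2$, because a measurable unitary representation of $\mathbb R^d$ on a separable Hilbert space is strongly continuous. Letting $\delta\to0$, we see that $Y\circ T_z$ is $\mathcal F_D$-measurable.

As $Y$ varies, these variables generate $\mathcal G_{B(z,r)}$. Thus
$$\mathcal G_{B(z,r)}\subset\mathcal F_{B(z,2r\sqrt d)}.$$
Every open $U$ is the union of the balls $B(z,r)$ for which $B(z,2r\sqrt d)\subset U$. By (N1), $\mathcal G_U\subset\mathcal F_U$. $\square$

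## References

[1] Akhiezer, N. I. (1965). *The Classical Moment Problem and Some Related Questions in Analysis.* Oliver & Boyd, Edinburgh.

[2] Brouder, C., Dang, N. V., Laurent-Gengoux, C. and Rejzner, K. (2018). Properties of field functionals and characterization of local functionals. *J. Math. Phys.* **59**. arXiv:1705.01937.

[3] Ellis, T. and Feldheim, O. N. (2016). The Brownian web is a two-dimensional black noise. *Ann. Inst. Henri Poincaré Probab. Stat.* **52**. arXiv:1203.3585.

[4] Fageot, J. and Humeau, T. (2021). The domain of definition of the Lévy white noise. *Stochastic Process. Appl.* **135**. arXiv:1708.02500.

[5] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications, Vol. II*, 2nd ed. Wiley, New York.

[6] Gelfand, I. M. (1955). Generalized random processes. *Dokl. Akad. Nauk SSSR* **100** 853–856.

[7] Gelfand, I. M. and Vilenkin, N. Ya. (1964). *Generalized Functions, Vol. 4: Applications of Harmonic Analysis.* Academic Press, New York.

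[8] Ingham, A. E. (1934). A note on Fourier transforms. *J. London Math. Soc.* **9** 29–32.

[9] Matérn, B. (1986). *Spatial Variation*, 2nd ed. Lecture Notes in Statistics **36**. Springer, Berlin.

[10] Peetre, J. (1959). Une caractérisation abstraite des opérateurs différentiels. *Math. Scand.* **7** 211–218. Correction: **8** (1960) 116–120.

[11] Rao, M. M. (1971). Local functionals and generalized random fields with independent values. *Theory Probab. Appl.* **16** 457–473.

[12] Schramm, O. and Smirnov, S. (2011). On the scaling limits of planar percolation. With an appendix by C. Garban. *Ann. Probab.* **39** 1768–1814.

[13] Tsirelson, B. (2004). Nonclassical stochastic flows and continuous products. *Probab. Surv.* **1** 173–298.

[14] Tsirelson, B. (2014). Noise as a Boolean algebra of $\sigma$-fields. *Ann. Probab.* **42** 311–353.

[15] Tsirelson, B. and Vershik, A. (1998). Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations. *Rev. Math. Phys.* **10** 81–145.
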